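\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\pr}{\mathrm{P}}
\newcommand{\ex}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Polymorphism built by mutation and selection]{On random quadratic forms: the size of the polymorphism built by mutation and selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stable equilibria of selection at one locus are the strict local maxima of the mean fitness, a quadratic form on the simplex. For independent random fitnesses, Kingman and Pittel studied how many alleles such an equilibrium can have. We study how many it does have when it is produced by evolution, in the Spencer--Marks model with rare mutations: new alleles appear one at a time, and selection restores a stable equilibrium after each. Suppose that the fitness density on $[0,1]$ behaves like $(1-x)^{\theta-1}$. We prove that, with high probability, the number of alleles present after $n$ mutations is $(\log n)^{1+o(1)}$ if $\theta\ge1$, and $(\log n)^{1/(2-\theta)+o(1)}$ if $\theta<1$. Thus the classical case of uniform fitnesses is the critical point of a phase transition. In that case the number of alleles is between $c\log n/(\log\log n)^2$ and $(2+o(1))\log n/\log\log n$, and only $\exp(O((\log\log n)^2))$ of the $n$ mutants ever invade. For $\theta>1$ the exact order is $\log n/\log\log n$.
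\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f_{i,j}=f_{j,i}\in[0,1]$ be the viability of the genotype $A_iA_j$ at a locus with alleles $A_1,\dots,A_n$. In one generation, selection transforms the vector $\bp$ of allele frequencies by the rule
\[
p_i\ \mapsto\ p_i\,\frac{\sum_jf_{i,j}p_j}{V(\bp)},\qquad V(\bp):=\sum_{i,j}f_{i,j}p_ip_j .
\]
The mean fitness $V$ never decreases, and the locally stable equilibria are its strict local maxima on the simplex; see Hofbauer and Sigmund \cite{HofSig}. A long-standing question is whether this mechanism, without specially tuned fitnesses, keeps many alleles in a population.

Lewontin, Ginzburg and Tuljapurkar \cite{LGT} found numerically that a random fitness matrix of order above five or so almost never has a stable equilibrium with all the alleles present. Kingman \cite{Kin} showed that, for independent uniform $f_{i,j}$, with high probability (w.h.p.) every local maximum has at most $2.49n^{1/2}$ alleles. Pittel \cite{Pit} obtained the constant $2.14$ for a class of densities, counted the sets that pass partial tests for being a support, and conjectured that the true supports are polylogarithmic at most. The support of the \emph{global} maximum is bounded in probability for the uniform law and many others, by Chen, Peng and Zhang \cite{CPZ} and Chen and Pittel \cite{ChePit}.

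These results concern the equilibria that exist, and they leave open which ones a population arrives at. Spencer and Marks \cite{SM1}, \cite{MS}, \cite{SM4} argued that this is the relevant question, since alleles enter one by one through mutation and are sieved by selection; see also Aoki \cite{Aok}. In their simulations, mutants with random fitnesses readily built up polymorphisms of several alleles. Related assembly processes have been studied in ecology by simulation and by methods of statistical physics, see Case \cite{Cas}, Tokita and Yasutomi \cite{TokYas}, Mahadevan and Fisher \cite{MahFis}. We know of no theorem on the long-run size of the polymorphism in the Spencer--Marks model, not even one saying that it tends to infinity. In this paper we find its rate of growth when mutations are rare enough for selection to finish its work between them.

The process is as follows. Let $f_{i,j}$, $1\le i\le j<\infty$, be independent with a common density $g$. The initial population $\bp^{(1)}$ consists of $A_1$ alone. Suppose that $\bp=\bp^{(n-1)}$ has support $S$, the set of \emph{residents}, and let the mutant $A_n$ appear. If
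\[
\sum_{j\in S}f_{n,j}p_j\le V(\bp),
\]
it is eliminated, and $\bp^{(n)}=\bp$. Otherwise the mutant is \emph{successful}, and $\bp^{(n)}$ is a stable equilibrium for the alleles in $S\cup\{n\}$, that is, a local maximum of $V$ on the simplex they span. The alleles that get frequency zero are gone for good. If there are several local maxima, one is chosen by a fixed measurable rule, which may use the fitness matrix of $S\cup\{n\}$ (listed in order of arrival) and independent randomization. Our results hold for every such rule.

Let $K_n$ be the number of alleles in $\bp^{(n)}$, let $V_n=V(\bp^{(n)})$, and let $M_n$ be the number of successful mutants among $A_2,\dots,A_n$. We assume that
\begin{equation}\label{dens}
g(x)=(1-x)^{\theta-1}\varphi(x),\quad 0<x<1,
\end{equation}
where $\theta>0$ and $\varphi$ is positive and Lipschitz on $[0,1]$. This class contains the examples in \cite{Pit}. The uniform, truncated exponential and positive linear densities have $\theta=1$, and $g(x)=2(1-x)$ has $\theta=2$. Throughout, $c$ and $C$ denote positive constants that depend on $g$ only and may change from line to line.

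Our main result is that, in probability,
\begin{equation}\label{limit}
\frac{\log K_n}{\log\log n}\ \longrightarrow\ \frac1{2-\min\{\theta,1\}} .
\end{equation}
More precisely, put $L=\log n$ and fix $\eps>0$. We prove that w.h.p.
\begin{equation}\label{main}
\begin{aligned}
\frac{cL}{\log L}&\le K_n\le\frac{(2+\eps)L}{\log L},&&\text{if }\theta>1,\\
\frac{cL}{\log^2L}&\le K_n\le\frac{(2+\eps)L}{\log L},&&\text{if }\theta=1,\\
\frac{cL^{1/(2-\theta)}}{\log^2L}&\le K_n\le CL^{1/(2-\theta)}(\log L)^{4/(1-\theta)},\quad&&\text{if }\theta<1.
\end{aligned}
\end{equation}
So mutation and selection do build arbitrarily large polymorphisms. For uniform fitnesses, the number of mutations needed to assemble $k$ alleles is $\exp(k^{1+o(1)})$.

We also show that the polymorphism brings adaptation almost to a halt. Denoting the lower and upper bounds in \eqref{main} by $K_n^-$ and $K_n^+$, we have w.h.p.
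\begin{equation}\label{load}
\frac{cL}{K_n^+}\le\log\frac1{1-V_n}\le\frac{CL}{K_n^-},\qquad \log M_n\le\frac{CL}{K_n^-}.
\end{equation}
For uniform fitnesses, the load $1-V_n$ is therefore between $\exp(-C(\log\log n)^2)$ and $(\log n)^{-c}$. The global maximum over the same $n$ alleles is entirely different: its load is of order $1/n$ at most, and it has boundedly many alleles.

The upper bound in \eqref{main} for $\theta\ge1$ is a short consequence of the second-order condition for a maximum, a condition also exploited in \cite{Kin} and by Chen and Peng \cite{ChePen}. The other bounds require following the process, in which one invasion may remove any number of residents. Our main tool is a two-sided account of the growth of $W=1/(1-V)$. A successful mutant whose homozygote has fitness $1-d$ raises $W$ by roughly $H^2/d$. Here $H\le1$ is the relative advantage it gets by displacing residents, and $H$ depends on the scale of the displacement. On the other hand, the growth of $W$ over a period is at most the sum of similar terms over the \emph{surviving} mutants only. Hence at each scale either $H$ grows appreciably, or most mutants survive. Since $H$ is bounded, the first alternative cannot hold at too many scales. The transition at $\theta=1$ reflects the fact that $\ex[1/d]<\infty$ exactly when $\theta>1$.

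The change of variables in Section 2.1 turns the process into the sequential assembly of a Lotka--Volterra community $\dot y_i=y_i\bigl(1-\sum_jQ_{i,j}y_j\bigr)$ with random symmetric competition coefficients. So \eqref{main} also gives the number of species after $n$ attempted invasions.

For $\theta=1$ our bounds differ by a factor of order $\log\log n$, and we conjecture that the lower one gives the true order. We do not treat the dynamics started with all $n$ alleles present at once. Note also that, since lost alleles do not return, $\bp^{(n)}$ need not be a local maximum on the whole simplex spanned by $A_1,\dots,A_n$.

\section{Proofs}

\subsection{The chain of successful mutations}
Put $Q_{i,j}=1-f_{i,j}$, and let $G$ be the distribution function of $Q_{i,j}$. By \eqref{dens}, $G'(x)\asymp x^{\theta-1}$ on $(0,1)$ and $G(x)\asymp\min\{x,1\}^\theta$ for $x\ge0$. Here $\asymp$ means that the ratio is between $c$ and $C$. Almost surely all $Q_{i,j}$ are positive and all principal minors of $Q$ are non-zero, and we assume this from now on. Define
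\[
\|\bv\|^2=\bv^TQ\bv,\qquad \Phi(\bv)=2\sum_iv_i-\bv^TQ\bv .
\]
The function $\Phi$ is MacArthur's Lyapunov function for symmetric competition \cite{Mac}.

For $\bp$ in the simplex, $\bp^TQ\bp=1-V(\bp)$. So $\Phi(\lambda\bp)$ is largest at $\lambda=1/(1-V(\bp))$, where it equals $\lambda$. Therefore $\bp$ is a local maximum of $V$ iff $\by=\bp/(1-V(\bp))$ is a local maximum of $\Phi$ on the non-negative orthant. We call $y_j$ the \emph{weight} of the allele $j$. If $S$ is the support of such a $\by$, then the submatrix $Q_S$ is positive definite and $Q_S\by=\mathbf 1$. Consequently, for $\bv$ supported by $S$,
\begin{equation}\label{quad}
\Phi(\bv)=W-\|\bv-\by\|^2,\qquad W:=\sum_jy_j=\frac1{1-V(\bp)} .
\end{equation}
Since the entries of $Q$ are positive, $y_j\le1/Q_{j,j}$. A mutant $A_n$ is successful iff $\sum_{j\in S}Q_{n,j}y_j<1$.

Now ignore the unsuccessful mutants. Give the label $0$ to $A_1$ and the label $t$ to the $t$-th successful mutant, whose invasion we call \emph{step $t$}. Let $S_t$, $\by(t)$, $W_t$ describe the population after step $t$, and set
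\begin{gather*}
\bq_t=(Q_{t,j})_{j\in S_{t-1}},\qquad d_t=Q_{t,t},\qquad s_t=1-\bq_t\cdot\by(t-1)>0,\\
z_t=y_t(t),\qquad \Gamma_t=W_t-W_{t-1}.
\end{gather*}
Let $\F_t$ be generated by $d_0$ and by $\bq_u,d_u,\by(u)$ for $1\le u\le t$. Given $\F_{t-1}$, the vector $\bq_t$ is distributed as a vector $\bq$ of independent $G$-variables, conditioned on the event $\bq\cdot\by(t-1)<1$. Denote the probability of this event by $\pi_{t-1}$. The invasion test does not involve the mutant's homozygote, so
\begin{equation}\label{indep}
d_t\text{ has distribution }G\text{ and is independent of }(\F_{t-1},\bq_t).
\end{equation}
Introduce $\tau_k=\min\{t:|S_t|=k\}$. Since $|S_t|\le|S_{t-1}|+1$, we have $|S_t|\le k$ for $t\le\tau_k$.

\begin{Lemma}\label{law}
Suppose that $|S_{t-1}|\le k$. Then
\begin{equation}\label{slack}
\pr\bigl(s_t\ge1/(2k)\,\big|\,\F_{t-1}\bigr)\ge c .
\end{equation}
Also, for $\F_{t-1}$-measurable $B\subseteq S_{t-1}$ and $\beta_j\ge0$,
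\begin{equation}\label{small}
\pr\bigl(Q_{t,j}\le\beta_j\ \forall j\in B\,\big|\,\F_{t-1}\bigr)\le\prod_{j\in B}C\bigl(\beta_j\max\{1,ky_j(t-1)\}\bigr)^\theta .
\end{equation}
\end{Lemma}

\begin{proof}
Write $\by=\by(t-1)$. For independent $G$-variables $q_j$, put
\[
P_B(\lambda)=\pr\Bigl(\sum_{j\in S_{t-1}\setminus B}q_jy_j<\lambda\Bigr).
\]
As $\log\varphi$ is Lipschitz, $\lambda G'(\lambda x)\ge e^{-C(1-\lambda)}G'(x)$ for $\lambda\in[1/2,1]$. Rescaling the variables of integration by $\lambda$, we get $P_B(\lambda)\ge e^{-Ck(1-\lambda)}P_B(1)$. The choice $B=\emptyset$, $\lambda=1-1/(2k)$ gives \eqref{slack}. Further,
\[
\pi_{t-1}\ge P_B\Bigl(1-\frac{|B|}{2k}\Bigr)\prod_{j\in B}G\Bigl(\frac1{2ky_j}\Bigr)\ge P_B(1)\prod_{j\in B}c\max\{1,ky_j\}^{-\theta}.
\]
The probability in \eqref{small} is at most $P_B(1)\prod_{j\in B}G(\beta_j)/\pi_{t-1}$, and the claim follows.
\end{proof}

\subsection{Estimates of the gain in $W$}
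The two lemmas of this subsection are deterministic. For $X\ge0$ define
\[
H_t(X)=\max\bigl\{1-\bq_t\cdot\bv:\ \bv\in[0,\infty)^{S_{t-1}},\ \|\bv-\by(t-1)\|^2\le X\bigr\}.
\]
This is the largest advantage the mutant $t$ could have if the residents were displaced at a cost of at most $X$ to $\Phi$. The function $H_t$ is determined by $\F_{t-1}$ and $\bq_t$, so it is independent of $d_t$. It is non-decreasing, and $s_t=H_t(0)\le H_t(X)\le1$. Moving the optimal $\bv$ toward $\by(t-1)$, we see that $H_t(\lambda^2X)\ge\lambda H_t(X)$ for $\lambda\in[0,1]$. Hence
\begin{equation}\label{mono}
H_t(X)^2/X\ \text{ is non-increasing in }X .
\end{equation}

\begin{Lemma}\label{one}
At every step $t$ the following hold.
\begin{enumerate}
\item[(a)] $z_t\ge s_t/d_t$ and $\Gamma_t\ge s_t^2$. In particular $W_t$ increases with $t$.
\item[(b)] If $z_t\le X$, then $d_t\ge\frac49H_t(X)^2/X$.
\item[(c)] If $0<a\le b$ and $b\ge1/d_t$, then
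\[
\Gamma_t\ge\frac{2H_t(a)^2-H_t(b)^2}{d_t}-3a .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Drop the index $t$, and write $\by=\by(t-1)$, $W=W_{t-1}$, $\by(t)=(\bv,z)$, with $\bv$ indexed by $S_{t-1}$. By \eqref{quad},
\[
\Phi(\bv',z')=W-\|\bv'-\by\|^2+2z'(1-\bq\cdot\bv')-dz'^2 .
\]
This is strictly concave in $\bv'$, so $\bv$ is the global maximum point over $\bv'\ge\mathbf 0$ for $z'=z$. If $z=0$, then $\bv=\by$ and the derivative in $z'$ is $2s>0$, which is impossible. So $z>0$, and $r:=1-\bq\cdot\bv=dz\in(0,1]$. Put $Y=dz^2=zr=r^2/d$. Comparing $\bv$ with the vector that attains $H(X)$, we obtain
\begin{equation}\label{basic}
2zH(X)-X-Y\le\Gamma=Y-\|\bv-\by\|^2,\qquad X\ge0 .
\end{equation}

{\bf (a)} For $X=0$, \eqref{basic} gives $r\ge s$, i.e. $z\ge s/d$. At the new maximum $(Q\bv)_j+zq_j\ge1$ for all $j\in S_{t-1}$. Multiplying by $y_j$ and summing, we get $\sum_jv_j+z(1-s)\ge W$. Hence $\Gamma\ge zs\ge s^2$.

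{\bf (b)} For $X=Y$, \eqref{basic} gives $2zH(Y)\le3Y$, i.e. $H(Y)^2/Y\le9d/4$. By \eqref{mono},
\begin{equation}\label{nobar}
H(X)^2/X\le9d/4\quad\text{for all }X\ge Y .
\end{equation}
It remains to note that $Y\le z$.

{\bf (c)} If $Y\le a$, the claimed lower bound is negative by \eqref{nobar}. Let $Y>a$, i.e. $r^2>ad$. For $X=a$, \eqref{basic} gives
\[
\Gamma\ge\frac{H(a)^2-(r-H(a))^2}{d}-a .
\]
Since $\Gamma>0$, we have $\|\bv-\by\|^2\le Y\le1/d\le b$, whence $r\le H(b)$. So if $r\ge H(a)$, then $(r-H(a))^2\le H(b)^2-H(a)^2$. If $r<H(a)$, then \eqref{basic} gives $H(a)-r\le a/(2z)=ad/(2r)$, so $(r-H(a))^2\le ad/4$. The claim holds in both cases.
\end{proof}

Next we bound the gain from above, in terms of the survivors. For $j\in S_t$, $j\ge1$, define
\begin{equation}\label{r}
\begin{aligned}
r_j(t)&=1-\sum_{i<j}Q_{i,j}y_i(t)=d_jy_j(t)+\sum_{i>j}Q_{i,j}y_i(t),\\
Z_j(t)&=\sum_{i\ge j}y_i(t),
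\end{aligned}
\end{equation}
all the sums being over $i\in S_t$.

\begin{Lemma}\label{many}
We have $0<r_j(t)\le H_j(Z_j(t))$. For $0\le u<t$,
\[
W_t-W_u\le\sum_{j\in S_t,\ j>u}\frac{r_j(t)^2}{d_j}.
\]
\end{Lemma}

\begin{proof}
Let $\bv$ be the restriction of $\by(t)$ to the labels below $j$. It is supported by both $S_{j-1}$ and $S_t$, so by \eqref{quad}
\[
W_{j-1}-\|\bv-\by(j-1)\|^2=\Phi(\bv)=W_t-\|\by(t)-\bv\|^2 .
\]
Here $W_t\ge W_{j-1}$. By positivity of the entries,
\[
\|\by(t)-\bv\|^2\le(\by(t)-\bv)^TQ\,\by(t)=Z_j(t).
\]
Thus $\|\bv-\by(j-1)\|^2\le Z_j(t)$, and so $r_j(t)=1-\bq_j\cdot\bv\le H_j(Z_j(t))$.

For the second claim, restrict $\by(t)$ to the labels at most $u$. By \eqref{quad} the value of $\Phi$ at this vector is at most $W_u$. Now restore the remaining coordinates in increasing order. Restoring the coordinate $j$ adds $2y_j(t)r_j(t)-d_jy_j(t)^2\le r_j(t)^2/d_j$ to $\Phi$, and the final value is $W_t$.
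\end{proof}

\subsection{Estimate of $\tau_k$ from above}

\begin{Theorem}\label{fast}
Let $k$ be sufficiently large.
\begin{enumerate}
\item[(i)] If $\theta>1$, then $\pr(\tau_k>k^C)\le C/k$.
\item[(ii)] If $\theta=1$, then $\ex[\tau_k]\le\exp(C\log^2k)$.
\item[(iii)] If $\theta<1$, there is $c_0>0$ such that the following holds for all sufficiently large integers $J\le k$. Let $N_t$ be the number of $j\in S_t$ with $d_j\le e^{-J}$, and let $\sigma=\min\{t:N_t\ge c_0J^{1/(1-\theta)}\}$. Then
\[
\ex[\min\{\sigma,\tau_k\}]\le\exp(CJ\log^2k).
\]
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of (i)]
Let $\tau=\min\{\tau_k,m\}$. By Lemma \ref{one}(a) and \eqref{slack}, $\ex[W_\tau]\ge ck^{-2}\ex[\tau]$. On the other hand $W_\tau\le k\max_{j\le m}1/d_j$. For $\theta>1$ this maximum has expectation at most $Cm^{1/\theta}$. So $\pr(\tau_k\ge m)\le Ck^3m^{1/\theta-1}$, and we take $m=\lceil k^{4\theta/(\theta-1)}\rceil$.
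\end{proof}

For $\theta\le1$ we compare the two estimates of the gain at many scales. Fix a constant $D\ge3/\theta$, and let $k$ be large depending on $D$. Until $D$ is chosen, the constants $c,C$ do not depend on it. Let $\tau$ be a bounded stopping time with $1\le\tau\le\tau_k$, and define
\[
\chi_t(X)=H_t(X)^2+k^{-D},\qquad \psi(X)=\ex\Bigl[\sum_{t=1}^\tau\chi_t(X)^\theta\Bigr].
\]
The function $\psi$ is non-decreasing, and by \eqref{slack}
\begin{equation}\label{range}
ck^{-2}\ex[\tau]\le\psi(X)\le2\ex[\tau].
\end{equation}
So the total increase of $\log\psi$ is at most $3\log k$.

Put $X_i=k^{4Di}$. Consider a \emph{scale} $i\ge0$ such that $X_{i+1}\le\ex[\tau]$, and set
\[
a=X_i,\quad b=X_{i+1},\quad U=ak^{2D},\quad w_t=\frac{\chi_t(b)}{d_t},\quad \delta_i=\log\frac{\psi(b)}{\psi(a)}+\frac1k .
\]
Call a step $t$ \emph{large} if $w_t>U$, and \emph{medium} if $Uk^{-D}<w_t\le U$. Since $k^{-D}\le\chi_t\le2$,
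\begin{equation}\label{band}
1/d_t\le b/k\ \text{ if $t$ is not large},\qquad a<1/d_t\le b\ \text{ if $t$ is medium}.
\end{equation}
By \eqref{indep}, given $\F_{t-1}$ and $\bq_t$, the density of $w_t$ at $u>2$ is $\asymp\chi_t(b)^\theta u^{-1-\theta}$. So if $\xi_t\ge0$ is determined by $\F_{t-1}$ and $\bq_t$, and a function $\zeta\ge0$ vanishes on $[0,2]$, then
\begin{equation}\label{comp}
\ex\Bigl[\sum_{t=1}^\tau\xi_t\zeta(w_t)\Bigr]\asymp\ex\Bigl[\sum_{t=1}^\tau\xi_t\chi_t(b)^\theta\Bigr]\int_2^\infty\frac{\zeta(u)}{u^{1+\theta}}\,du .
\end{equation}

A \emph{block} is a maximal interval of steps in $[1,\tau]$ none of which is large. A step $j$ of a block is \emph{retained} if the allele $j$ is a resident after the last step of that block, and \emph{lost} otherwise. Since $\ex[\tau]\ge b$, \eqref{range} and \eqref{comp} give
\begin{equation}\label{blocks}
\psi(b)\ge kU,\qquad \ex[\text{number of blocks}]\le C\psi(b)U^{-\theta}.
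\end{equation}
The next lemma says that little is lost unless $\psi$ grows.

\begin{Lemma}\label{balance}
If $X_{i+1}\le\ex[\tau]$, then
\[
\ex\Bigl[\sum_{t\ \mathrm{medium,\ lost}}w_t\Bigr]\le C\delta_i\,\psi(b)\int_{Uk^{-D}}^Uu^{-\theta}\,du .
\]
\end{Lemma}

\begin{proof}
Let $(u,t]$ be a block, and let $j$ be one of its retained steps. By \eqref{band} every resident with label at least $j$ has weight at most $b/k$, so $Z_j(t)\le b$. Lemma \ref{many} then gives
\begin{equation}\label{upper}
\sum_{u<j\le t}\Gamma_j=W_t-W_u\le\sum_{j\in(u,t]\ \mathrm{retained}}w_j .
\end{equation}
The retained steps that are not medium contribute at most $k\cdot Uk^{-D}$ to the right side.

For a medium step $j$ we have $a\le k^{-D}w_j$. So Lemma \ref{one}(c) gives
\[
\Gamma_j\ge(1-\eta_j)w_j,\qquad \eta_j:=\frac{2(\chi_j(b)-\chi_j(a))+k^{-D}}{\chi_j(b)}+3k^{-D}.
\]
The other $\Gamma_j$ are positive. Inserting this into \eqref{upper} and summing over the blocks, we get
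\begin{equation}\label{lost}
\sum_{j\ \mathrm{medium,\ lost}}w_j\le\sum_{j\le\tau,\ \mathrm{medium}}\eta_jw_j+Uk^{1-D}\cdot(\text{number of blocks}).
\end{equation}
By concavity of $x^\theta$, and since $\chi_j(b)\ge k^{-D}$ and $D\theta\ge3$,
\[
\eta_j\chi_j(b)^\theta\le\frac2\theta\bigl(\chi_j(b)^\theta-\chi_j(a)^\theta\bigr)+7k^{-3}.
\]
In view of \eqref{range}, this yields
\[
\ex\Bigl[\sum_{j=1}^\tau\eta_j\chi_j(b)^\theta\Bigr]\le\frac2\theta\bigl(\psi(b)-\psi(a)\bigr)+\frac{C\psi(b)}k\le C\delta_i\psi(b).
\]
So \eqref{comp} gives the required bound for the expectation of the first term on the right of \eqref{lost}. By \eqref{blocks} the second term has expectation at most $Ck^{1-D}\psi(b)U^{1-\theta}$, which is below $C\delta_i\psi(b)\int_{U/2}^Uu^{-\theta}du$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}(ii)]
Let $\tau=\min\{\tau_k,m\}$, and take a scale $i$ with $X_{i+1}\le\ex[\tau]$. By \eqref{comp}, the sum of $w_t$ over the medium steps $t\le\tau$ has expectation at least $cD\psi(b)\log k$. We bound this expectation from above.

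The steps with $U/k<w_t\le U$ contribute at most $C\psi(b)\log k$, by \eqref{comp}. A block has at most $k$ retained steps, so the retained steps with $w_t\le U/k$ contribute at most $U$ per block. By \eqref{blocks} that is at most $C\psi(b)$ in expectation. The lost steps contribute at most $C\delta_iD\psi(b)\log k$, by Lemma \ref{balance}. Therefore
\[
cD\le C+C\delta_iD .
\]
Fix $D$ so large that this forces $\delta_i\ge c/(2C)$. For large $k$, the function $\log\psi$ then increases by at least a positive constant on each interval $[X_i,X_{i+1}]$ with $X_{i+1}\le\ex[\tau]$. By \eqref{range} there are at most $C\log k$ such intervals. Hence $\ex[\tau]\le\exp(C\log^2k)$, and we let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}(iii)]
Take $D=\max\{3/\theta,1/(1-\theta)\}$ and $\tau=\min\{\sigma,\tau_k,m\}$. The constant $c_0$ is chosen at the end, and the other constants do not depend on it. It suffices to rule out the inequality $\ex[\tau]\ge X_{(\lceil3\log k\rceil+1)J}$.

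Suppose it holds. By \eqref{range} there is an integer $\nu\in[1,\lceil3\log k\rceil]$ such that
\[
\psi(b^*)\le e\,\psi(X_{\nu J}),\qquad b^*:=X_{(\nu+1)J}.
\]
Then at least $J/2$ of the scales $i\in[\nu J,(\nu+1)J)$ have $\delta_i\le3/J$. Fix one of them, and let $R=c_1J^{1/(1-\theta)}$, where $c_1\le1$ is a constant. For large $J$ we have $2\le R\le k^D$, so the steps with $U/R<w_t\le2U/R$ are medium.

By \eqref{comp}, the sum of $w_t$ over these steps has expectation at least $c\psi(b)(U/R)^{1-\theta}$. By Lemma \ref{balance}, the lost ones account for at most $C\psi(b)U^{1-\theta}/J$. We fix $c_1$ so small that this is at most half of the previous bound. Dividing by $2U/R$, we obtain
\[
\ex[\text{number of retained medium steps}]\ge c\psi(b)U^{-\theta}R^\theta .
\]

Let $N_t^{(i)}$ be the number of $j\in S_t$, $j\ge1$, whose step is medium at the scale $i$. Every block ends either at $\tau$ or just before a large step. So the number of retained medium steps is at most
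\[
k+\sum_{t=1}^\tau N_{t-1}^{(i)}\mathbf 1\{w_t>U\}.
\]
We take the expectation by \eqref{comp}, and use $k\le\psi(b)U^{-\theta}$ from \eqref{blocks}. For large $J$ it follows that
\[
\ex\Bigl[\sum_{t=1}^\tau\chi_t(b^*)^\theta N_{t-1}^{(i)}\Bigr]\ge\ex\Bigl[\sum_{t=1}^\tau\chi_t(b)^\theta N_{t-1}^{(i)}\Bigr]\ge cR^\theta\psi(b)\ge\frac ceR^\theta\psi(b^*).
\]
By \eqref{band}, different scales count different alleles, and all these alleles have $d_j<1/X_J\le e^{-J}$. Summing over the chosen scales, we get a constant $c_2>0$ such that
\[
\ex\Bigl[\sum_{t=1}^\tau\chi_t(b^*)^\theta N_{t-1}\Bigr]\ge c_2J^{1/(1-\theta)}\psi(b^*).
\]
But $N_{t-1}<c_0J^{1/(1-\theta)}$ for $t\le\tau$. The choice $c_0=c_2/2$ gives a contradiction.
\end{proof}

\subsection{Estimate of $\tau_k$ from below}

\begin{Theorem}\label{slow}
Let $\theta<1$, and let $x=c_*k^{1-\theta}/\log^2k$, where $c_*>0$ is a sufficiently small constant. Then $\pr(\tau_k\le e^x)\to0$ as $k\to\infty$.
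\end{Theorem}

We group the residents by the largest total weight that the younger alleles have reached. A mutant able to withstand a weight $X$ is at most about $k^\theta$ times as likely as a mutant that itself gets weight above $X$. So a group should have at most about $k^\theta$ members, and there are only $O(x)$ groups.

\begin{proof}
{\bf (a)} \emph{Two likely events.} Put
\[
\ell^*=\lceil\log_2(2ke^{2x/\theta})\rceil\le Cx,\qquad \Lambda_\ell=\lfloor k2^{\ell\theta}/4\rfloor .
\]
With probability $1-O(e^{-x})$ we have $d_j>e^{-2x/\theta}$ for all $j\le e^x$.

By Lemma \ref{one}(a), \eqref{indep} and \eqref{slack}, $\pr(z_t\ge2^\ell\,|\,\F_{t-1})\ge c(k2^\ell)^{-\theta}$ for $t\le\tau_k$. So, with probability $1-O\bigl(xe^x\exp(-ck^{1-\theta})\bigr)\to1$, the following holds for all $0\le\ell\le\ell^*$: any $\Lambda_\ell$ consecutive steps in $[1,\min\{\tau_k,e^x\}]$ include one with $z_t\ge2^\ell$.

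{\bf (b)} \emph{Groups and testers.} Suppose that both events hold and $T:=\tau_k\le e^x$. Call a label $i\ge1$ \emph{$\ell$-strong} if $d_i\le k2^{1-\ell}$. At any time $t\le T$, the residents $i\ge1$ that are not $\ell$-strong have total weight below $2^{\ell-1}$.

For $0\le\ell\le\ell^*$, let $j_\ell$ be the largest $j\ge1$ such that, at some time $t\le T$, the $\ell$-strong residents with labels at least $j$ have total weight at least $2^{\ell-1}$. Put $j_\ell=0$ if there is no such $j$. Then $T\ge j_0\ge j_1\ge\cdots$, and $j_{\ell^*}=0$ because no label up to $T$ is $\ell^*$-strong. Let $\bar\ell$ be the first index with $j_{\bar\ell}=0$. By maximality, $j_\ell$ is $\ell$-strong for $\ell<\bar\ell$, and for all $\ell\le\ell^*$
\begin{equation}\label{Z}
Z_j(t)<2^\ell\quad\text{whenever }j>j_\ell,\ j\in S_t,\ t\le T .
\end{equation}
In particular $z_j<2^\ell$ for $j_\ell<j\le T$, so that $T-j_\ell<\Lambda_\ell$.

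For $\ell<\bar\ell$ let $I_\ell=\{j:j_{\ell+1}<j<j_\ell\}$. For $j\in I_\ell$ put $h_j=\max\{H_j(2^{\ell+1}),1/k\}$. By \eqref{Z} and Lemma \ref{one}(b),
\begin{equation}\label{nokill}
d_j\ge\tfrac49\,2^{-\ell-1}H_j(2^{\ell+1})^2,\qquad j\in I_\ell .
\end{equation}
By \eqref{Z}, \eqref{r} and Lemma \ref{many}, for $t\le T$,
\begin{equation}\label{bear}
d_jy_j(t)+\sum_{i\in S_t,\ i>j}Q_{i,j}y_i(t)\le h_j,\qquad j\in I_\ell\cap S_t .
\end{equation}

Let $B_\ell=I_\ell\cap S_T$, and let $t$ be a time from the definition of $j_\ell$. Then $B_\ell\subseteq S_t$. Divide \eqref{bear} by $h_j$ and sum over $j\in B_\ell$. The $\ell$-strong residents $i\ge j_\ell$ have total weight at least $2^{\ell-1}$, so one of them, the \emph{tester} $i_\ell$, satisfies
\[
\sum_{j\in B_\ell}Q_{i_\ell,j}/h_j\le2^{1-\ell}|B_\ell| .
\]
Say that $j\in I_\ell$ \emph{passes} if
\begin{equation}\label{pass}
j\in S_{i_\ell-1},\qquad y_j(i_\ell-1)\le h_j/d_j,\qquad Q_{i_\ell,j}\le2^{2-\ell}h_j .
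\end{equation}
By \eqref{bear} and the choice of $i_\ell$, at least half of the elements of $B_\ell$ pass.

Call the labels $j_\ell,i_\ell$, $\ell<\bar\ell$, \emph{marked}. There are at most $2\ell^*=o(k)$ of them. Fewer than $k/4$ labels up to $T$ exceed $j_0$, so $\sum_\ell|B_\ell|\ge3k/4-o(k)$. Thus, for large $k$, at least $k/4$ unmarked labels pass.

{\bf (c)} \emph{The probability of a pattern.} A \emph{pattern} is a non-random choice of integers $T\le e^x$, $\bar\ell\le\ell^*$ and $(j_\ell,i_\ell)_{\ell<\bar\ell}$ such that
\[
j_0\ge\dots\ge j_{\bar\ell-1}>j_{\bar\ell}:=0,\qquad T-\Lambda_\ell<j_\ell\le i_\ell\le T .
\]
Given a pattern, define $I_\ell$, $h_j$, the marked labels and passing as above. For a marked $t$, let $\ell(t)$ be the largest $\ell$ with $t\in\{j_\ell,i_\ell\}$. Let $\mathcal E$ be the event that $\tau_k=T$, every marked $t$ is $\ell(t)$-strong, \eqref{nokill} holds for all $\ell<\bar\ell$, and at least $k/4$ unmarked labels pass. By (a) and (b), it is enough to show that the sum of $\pr(\mathcal E)$ over the patterns tends to zero.

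For an unmarked $j\in I_\ell$ define the $\F_j$-measurable variables
\[
\rho_j=\min\bigl\{1,\ C_1\bigl(k2^{-\ell}h_j^2/d_j\bigr)^\theta\bigr\},\qquad \rho_j'=\rho_j\mathbf 1\{\rho_j\ge1/k\},
\]
where $C_1$ is a large constant. Let $\mu=c_3/(k^\theta\log k)$, where $c_3$ is a small constant. For a marked $t$, let $\mathcal I(t)$ be the set of unmarked labels in the groups $I_\ell$ with $i_\ell=t$, and let $P_t$ be the number of those that pass. For $1\le t\le T$ define
\[
\Xi_t=\begin{cases}
\mathbf 1\{t\text{ is $\ell(t)$-strong}\}\exp\bigl(\mu P_t-2\mu\sum_{j\in\mathcal I(t)}\rho_j'\bigr),&t\text{ marked},\\[2pt]
\mathbf 1\{\eqref{nokill}\text{ holds for }j=t\}\exp(2\mu\rho_t'),&t\in\bigcup_\ell I_\ell\text{ unmarked},\\[2pt]
1,&\text{otherwise},
\end{cases}
\]
except that $\Xi_t=0$ if $|S_{t-1}|>k$. Each $\Xi_t$ is $\F_t$-measurable, and $\prod_t\Xi_t\ge e^{\mu k/4}$ on $\mathcal E$. We bound $\ex[\Xi_t\,|\,\F_{t-1}]$ when $|S_{t-1}|\le k$.

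Let $t$ be marked. The first two conditions in \eqref{pass} are decided by $\F_{t-1}$. They hold for at most $k$ labels $j\in\mathcal I(t)$, and for these $\max\{1,ky_j(t-1)\}\le kh_j/d_j$. Let $B$ be any set of such labels. Apply \eqref{small} to those $j\in B$ that have $\rho_j<1$. If $C_1$ is large enough, we find that all of $B$ passes with conditional probability at most $\prod_{j\in B}\rho_j$. Expanding the product $e^{\mu P_t}=\prod_j\bigl(1+(e^\mu-1)\mathbf 1\{j\text{ passes}\}\bigr)$, and using $e^\mu-1\le2\mu$, we get
\[
\ex\bigl[e^{\mu P_t}\,\big|\,\F_{t-1}\bigr]\le\exp\Bigl(2\mu+2\mu\sum_{j\in\mathcal I(t)}\rho_j'\Bigr).
\]
Since $d_t$ is independent of $(\F_{t-1},P_t)$, it follows that $\ex[\Xi_t\,|\,\F_{t-1}]\le Ck2^{-\theta\ell(t)}$.

Let $t\in I_\ell$ be unmarked, and put $\kappa=\ex\bigl[(2^{-\ell}H_t(2^{\ell+1})^2)^\theta\,\big|\,\F_{t-1}\bigr]$. By \eqref{indep}, the inequality \eqref{nokill} fails with conditional probability at least $c\kappa$. Also, for $u\in(0,1]$,
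\[
\pr(\rho_t\ge u\,|\,\F_{t-1},\bq_t)\le C(k2^{-\ell}h_t^2)^\theta/u .
\]
Integrating this bound, we obtain
\[
\ex[\rho_t'\,|\,\F_{t-1}]\le Ck^\theta\log k\cdot\ex\bigl[(2^{-\ell}h_t^2)^\theta\,\big|\,\F_{t-1}\bigr]\le C\kappa\,k^\theta\log k .
\]
The last step uses $H_t\ge s_t$ and \eqref{slack}. As $e^{2\mu\rho_t'}\le1+4\mu\rho_t'$, for small $c_3$ we have
\[
\ex[\Xi_t\,|\,\F_{t-1}]\le1-c\kappa+Cc_3\kappa\le1 .
\]
Markov's inequality for $\prod_t\Xi_t$ now gives
\begin{equation}\label{pattern}
\pr(\mathcal E)\le e^{-\mu k/4}\prod_{t\ \mathrm{marked}}Ck2^{-\theta\ell(t)} .
\end{equation}

{\bf (d)} \emph{The sum over the patterns.} Fix $T$ and $\bar\ell$, and choose the labels $j_\ell,i_\ell$ in decreasing order of $\ell$. A choice at level $\ell$ may repeat an earlier one. This can be done in at most $2\ell^*\le k$ ways, and it brings no new factor into \eqref{pattern}. Otherwise it is one of at most $\Lambda_\ell$ new labels, and it brings the factor $Ck2^{-\theta\ell}$. So each choice contributes at most $k+Ck2^{-\theta\ell}\Lambda_\ell\le k^3$ to the sum. Hence the sum of $\pr(\mathcal E)$ over all the patterns is at most
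\[
e^x(\ell^*+1)k^{6\ell^*}e^{-\mu k/4}\le\exp\Bigl((Cc_*-c_3/4)\frac{k^{1-\theta}}{\log k}\Bigr).
\]
This tends to zero if $c_*$ is small enough.
\end{proof}

\subsection{Likely range of $K_n$}
It remains to pass from the successful mutations to all mutations. Note that $K_n=|S_{M_n}|$ and $1/(1-V_n)=W_{M_n}$.

\begin{Lemma}\label{caps}
W.h.p. the following hold for all $t\le M_n$.
\begin{enumerate}
\item[(a)] $|S_t|<\lceil L\rceil$. If $\theta\ge1$, then $|S_t|\le(2+\eps)L/\log L$.
\item[(b)] For a given $J=J(n)\to\infty$, at most $\lceil6L/(\theta J)\rceil$ labels $j\in S_t$ have $d_j\le e^{-J}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider an arbitrary mutant, with its unconditioned row $\bq$ and diagonal entry $d$, facing a set $S$ of residents.

{\bf (a)} Let $|S|=k$. The size goes up to $k+1$ only if the enlarged matrix is positive definite, which requires $\bq^TQ_S^{-1}\bq<d\le1$. By Hadamard's inequality $\det Q_S\le1$. So the volume of this ellipsoid is at most that of the unit ball, which is below $(2\pi e/k)^{k/2}$.

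For $\theta\ge1$ the density $G'$ is bounded. Hence the size exceeds $k$ during the first $n$ mutations with probability at most $n(C/k)^{k/2}$. This tends to zero for $k=\lfloor(2+\eps)L/\log L\rfloor$. For $\theta<1$ some power $p>1$ of $G'$ is integrable, and H\"older's inequality gives the bound $n(C/k)^{ck}$. This tends to zero for $k=\lceil L\rceil-1$.

{\bf (b)} The count goes up from $N$ to $N+1$ only if the mutant coexists with all the $N$ alleles in question. This requires $q_j^2<dd_j\le e^{-J}$ for each of them. For large $J$ the probability is at most $G(e^{-J/2})^N\le e^{-\theta JN/3}$, which is at most $n^{-2}$ for $N=\lceil6L/(\theta J)\rceil$. Now sum over the mutants.
\end{proof}

\begin{Lemma}\label{trap}
For every integer $m\ge0$,
\[
\pr\bigl(M_n\le m,\ \pi_{M_n}>n^{-1/2}\bigr)\le(m+1)^3n^{-1/2}.
\]
\end{Lemma}

\begin{proof}
Condition on the entire chain of successful mutations. The numbers $\omega_t\ge1$ of mutants tried against the states $t=0,1,\dots$ are then independent and geometric, with parameters $\pi_t$. By lack of memory,
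\[
\pi_t\,\pr(M_n=t)=\pr(\omega_0+\dots+\omega_t=n).
\]
On the last event some $\omega_i$ is at least $n/(t+1)$, and its value is determined by the other summands. Since $\pr(\omega_i=u)\le1/u$ for all $u\ge1$, the right side is at most $(t+1)^2/n$. Divide by $\pi_t$, sum over those $t\le m$ for which $\pi_t>n^{-1/2}$, and remove the conditioning.
\end{proof}

\begin{Theorem}\label{final}
Suppose that the fitness density satisfies \eqref{dens}. Then, for every rule of choice among the stable equilibria and every $\eps>0$, the bounds \eqref{main} and \eqref{load} hold w.h.p. In particular \eqref{limit} holds.
\end{Theorem}

\begin{proof}
Let $k=\lceil L\rceil$, and define
\[
x_n=\begin{cases}\log L,&\theta>1,\\ \log^2L,&\theta=1,\\ L^{(1-\theta)/(2-\theta)}\log^2L,&\theta<1,\end{cases}
\]
so that $K_n^-$ is a constant multiple of $L/x_n$. By Lemma \ref{caps}(a), w.h.p. $M_n<\tau_k$. If $\theta<1$, take $J=\lceil C_2L^{(1-\theta)/(2-\theta)}\rceil$, with the constant $C_2$ so large that $c_0J^{1/(1-\theta)}>\lceil6L/(\theta J)\rceil$. By Lemma \ref{caps}(b), w.h.p. $M_n<\sigma$ as well. In all three cases, Theorem \ref{fast} and Markov's inequality show that w.h.p.
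\begin{equation}\label{M}
M_n\le m:=\lceil e^{Cx_n}\rceil=n^{o(1)} .
\end{equation}
W.h.p. $d_j\ge m^{-2/\theta}$ for all $j\le m$. Then $W:=W_{M_n}\le km^{2/\theta}$, so
\begin{equation}\label{W}
\log W\le Cx_n .
\end{equation}
The bounds \eqref{M} and \eqref{W} are the two upper bounds in \eqref{load}.

A mutant with $q_j<1/W$ for all the residents $j$ is successful. Hence $\pi_{M_n}\ge G(1/W)^{K_n}\ge(cW^{-\theta})^{K_n}$. By \eqref{M} and Lemma \ref{trap}, w.h.p. $\pi_{M_n}\le n^{-1/2}$. Therefore w.h.p.
\begin{equation}\label{product}
K_n\,(\theta\log W+C)\ge L/2 .
\end{equation}
Together with \eqref{W} this gives $K_n\ge cL/x_n$, which is the lower bound in \eqref{main}.

For $\theta\ge1$ the upper bound in \eqref{main} is Lemma \ref{caps}(a). For $\theta<1$, apply Theorem \ref{slow} to
\[
k'=\bigl\lceil C_3L^{1/(2-\theta)}(\log L)^{4/(1-\theta)}\bigr\rceil .
\]
If the constant $C_3$ is large, then $c_*(k')^{1-\theta}/\log^2k'\ge\log m$. So w.h.p. $\tau_{k'}>m\ge M_n$, and $K_n<k'$.

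Finally, $K_n\le K_n^+=o(L)$ and \eqref{product} give $\log W\ge cL/K_n^+$. This completes the proof of \eqref{load}.
\end{proof}

{\bf Note.} The lower bound on $K_n$ does not depend on alleles of extremely small frequency. The residents of weight below $1/(2k)$ contribute at most $1/2$ to $\bq\cdot\by$. So $\pi_{M_n}\ge G(1/(2W))^{K'}$, where $K'$ is the number of the other residents, and the same argument gives $K'\ge cL/x_n$. Each of these $K'$ alleles has frequency at least $1/(2kW)\ge e^{-Cx_n}=n^{-o(1)}$.

\end{document}
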